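\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}{Setting}[section]
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\spn}[1]{|#1|_{\mathrm{sp}}}

\begin{document}

\title[Continuity and finiteness via convexity and a determinant]{Continuity and finiteness of the radius of convergence of a $p$-adic differential equation \textit{via} convexity and a determinant}
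\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radius of convergence of a connection on a quasi-smooth Berkovich curve in characteristic~$0$ is continuous, locally constant off a locally finite graph, and piecewise $\log$-linear, with slopes whose denominators do not exceed the rank. Poineau and Pulita found a short proof for curves without boundary. It builds on Thuillier's potential theory and on the previously known case of a segment in an annulus. We give a proof that needs neither and that allows a boundary. The slopes are read off from one determinant, and on a curve without boundary the rest is convexity.
\end{abstract}

\maketitle

\section{Introduction}

Consider a vector bundle with connection $(\Fs,\nabla)$ of rank~$n$ on a quasi-smooth Berkovich curve~$X$, over a complete non-archimedean field~$K$ of characteristic~$0$. Each point of~$X$ becomes rational over some extension of~$K$, and the horizontal sections then converge on a disc around it. The size of this disc defines a function~$\Rc$ on~$X$.

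This function is continuous, by a theorem of F.~Baldassarri~\cite{Bal} that extends \cite{CD,BDV}. It is controlled by a locally finite graph, by work of A.~Pulita~\cite{Pul}, J.~Poineau and A.~Pulita~\cite{PPII} and K.~Kedlaya~\cite{KedLG}. The shortest proof we know of is that of Poineau and Pulita in~\cite{PP}, which applies when $X$~has no boundary or the connection is overconvergent. It imports two substantial theories. One is A.~Thuillier's potential theory on curves. The other is the variation theorem on annuli \cite[theorem~11.3.2]{KedBook}, which bounds the denominators of the slopes and rests on cyclic vectors, Newton polygons of twisted polynomials and the behaviour of radii under Frobenius.

The proof below uses neither, and quotes no theorem on $p$-adic differential equations. Its outside ingredients are the local structure of analytic curves, the freeness of vector bundles on a disc, and the existence of almost orthogonal bases in a normed space.

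Here is the plan. Put $u=-\log\Rc$. We first show that the slopes of~$u$ have denominator at most~$n$. By convexity, it is enough to know the \emph{value} of the radius at a point $|t|=\rho$ with $\rho$ generic, that is, the spectral radius~$\lambda$ of $D=\nabla(\mathrm{d}/\mathrm{d}t)$. The growth of $D^km$ defines a norm on a quotient of the differential module, of some rank $i\le n$, and $D$ multiplies this norm by exactly~$\lambda$. For a suitable~$N$, the operator~$D$ is almost linear over the field of series in~$t^N$. Over that field the quotient has dimension~$iN$, so a determinant shows that $\lambda^{iN}$ is a constant times an integral power of~$\rho^N$. The factor~$N$ cancels, and the denominator~$i$ remains.

Next, Hadamard's formula expresses~$u$ through an upper limit of functions $\frac1k\log|f|$. The mean value inequalities for $\log|f|$ pass directly to upper limits. At an interior point they bound the slopes from below, and discreteness then shows that $u$ is affine at the start of every branch and constant on all but finitely many. Continuity and finiteness follow together, with no induction on the branching of the graph.

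At a boundary point the mean value inequality is not available. A separate last section replaces it with an exact formula for the radius, in terms of the eigenvalues of the matrix of a single iterate~$D^N$.

Several ideas are borrowed. Playing subharmonicity against discreteness of slopes is the strategy of \cite{Pul,PP}, and coordinates adapted to a branch are used in \cite{PP,PPII}, following A.~Ducros. Recovering the slopes of a convex function from its values is a method of Kedlaya \cite[\S2.3]{KedSS}, see also~\cite{KT}. The field of series in $t^{p^h}$ underlies the Frobenius constructions of \cite{CD} and \cite[chapter~10]{KedBook}, although we never need to know how they transform radii. Our auxiliary norms are modelled on those in the theory of the joint spectral radius \cite{RS,Bar}, with slowly varying weights as in~\cite{Pat}. The near linearity of $D^{p^h}$ is an analogue of the linearity of the $p$-curvature, and for small radii a comparison with the eigenvalues of the matrix of~$D$ is in \cite[\S6.7]{KedBook}.

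\begin{setting}
Throughout, $K$, $X$ and $(\Fs,\nabla)$ are as above, and $S$ is a weak triangulation of~$X$. The residue characteristic is arbitrary and the absolute value may be trivial. Treating one component at a time, we take $X$ connected and $\Fs$ of rank $n\ge1$. We put
\[
\Lambda=\Z\cup\tfrac12\Z\cup\dots\cup\tfrac1n\Z,\qquad \omega=\lim_{k\to\infty}|k!|^{1/k}.
\]
Thus $\omega=|p|^{1/(p-1)}$ in residue characteristic $p>0$, and $\omega=1$ otherwise. ``Almost all'' means ``all but finitely many'', and $\log^+=\max(\log,0)$.
\end{setting}

\section{Definitions}

The conventions are those of \cite[section~2]{PPII}.

\subsection{Triangulations}

A \emph{weak triangulation} is a locally finite set~$S$ of points of type 2 or~3 whose complement is a disjoint union of virtual open discs and annuli. Its skeleton~$\Gamma_S$ consists of~$S$ and the skeletons of these annuli. The set~$S$ contains the boundary~$\partial X$. For a complete extension $L/K$, we write $\pi_L\colon X_L\to X$ for the projection and $S_L$ for the induced weak triangulation of~$X_L$.

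Lengths are normalised so that the skeleton of $\{\rho_1<|t|<\rho_2\}$ has length $\log(\rho_2/\rho_1)$. For a virtual annulus they are computed over an algebraically closed field. A \emph{locally finite subgraph} is a closed subset that is locally a finite union of segments.

\subsection{Radius of convergence}

\begin{definition}
Let $x\in X$, and let $\tilde x$ be a rational point above~$x$ in some~$X_L$. The component $\Delta(\tilde x)$ of $X_L\setminus\Gamma_{S_L}$ containing~$\tilde x$ is an open disc. The \emph{disc of convergence} at~$\tilde x$ is the largest open subdisc of~$\Delta(\tilde x)$ around~$\tilde x$ on which the connection is trivial. Its radius, divided by that of~$\Delta(\tilde x)$, is denoted $\Rc_S(x)$. We put
\[
u=-\log\Rc_S\ge0.
\]
\end{definition}

The number $\Rc_S(x)$ does not depend on the choices, and $\Rc_{S_L}=\Rc_S\circ\pi_L$. Since every rational point of a disc is a centre, $u$ is constant on the image in~$X$ of any disc of convergence.

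\subsection{Branches}\label{sec:branches}

Call~$K$ \emph{large} if it is algebraically closed and spherically complete, with $|K^*|=\R_{>0}$. Every~$K$ has a large extension. For the rest of section~2 we assume that $K$ is large, so that all points have type 1 or~2.

Let $x$ be a point of type~2. We use the following standard facts. For the first two, see \cite[chapter~4]{Duc}, or \cite{BPR} for algebraic curves. For the third, see \cite[\S2.2]{PPII}.

\begin{enumerate}[(G1)]
\item The point~$x$ has a basis of \emph{simple} open neighbourhoods~$V$. This means that the components~$V_b$ of $V\setminus\{x\}$ are indexed by the branches~$b$ at~$x$, and that they are open discs, except for finitely many open annuli. Every neighbourhood of~$x$ contains almost all the~$V_b$. The union of~$x$ and the skeletons of the annuli is the \emph{star} of~$V$, and $V$ retracts continuously onto it.
\end{enumerate}

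A \emph{ray along~$b$} is a segment $[x,y]$, where $y\in V_b$ has type~2 and lies on the skeleton of~$V_b$ if $V_b$ is an annulus. Its length is denoted~$\ell(y)$. Two rays along~$b$ have a common initial part. Slopes on rays are taken with respect to~$\ell$.

\begin{enumerate}[(G1)]
\setcounter{enumi}{1}
\item Let $\Cs_x$ be the smooth projective curve over~$\tilde K$ with function field $\widetilde{\Hs(x)}$. The branches at~$x$ correspond to almost all closed points of~$\Cs_x$, and to all of them if $x\notin\partial X$. If $f\in\Os_{X,x}$ and $|f(x)|=1$, then $\log|f|$ is affine with slope $-\operatorname{ord}_b\tilde f$ on a short ray along~$b$.
\item Let $x\in S$, let $L/K$ be large, and let $\tilde x\in X_L(L)$ lie above~$x$. The disc $\Delta(\tilde x)$ is contained in $\pi_L^{-1}(x)$. Its boundary point has residual curve $\Cs_x\otimes\tilde L$, and its branch lies above the generic point of~$\Cs_x$.
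\end{enumerate}

\subsection{Computation in coordinates}

Let $U$ be an open set on which $\Fs$ has a basis $e_1,\dots,e_n$ and $\Omega_X$ has a basis~$\mathrm{d}t$. Put $d=\mathrm{d}/\mathrm{d}t$ and $D=\nabla(d)$. Let $G_k$ be the matrix with columns $D^ke_1,\dots,D^ke_n$, and set
\[
\lambda(y)=\limsup_{k\to\infty}|G_k(y)|^{1/k}\qquad(y\in U),
\]
where the norm of a matrix is the largest absolute value of an entry. Since $G_{k+1}=dG_k+G_1G_k$ and $d$ is bounded on every affinoid domain, $\lambda$ is finite.

The series $Y=\sum_k G_k(\tilde y)\,(t-t(\tilde y))^k/k!$ expresses the~$e_i$ in a formal horizontal basis at~$\tilde y$, and its radius of convergence is $\omega/\lambda(y)$. On a disc in~$U_L$ where it converges it is invertible, because $\det Y$ solves a non-singular equation of order one. Therefore, if $\Delta(\tilde y)\subset U_L$ and $t$ maps $\Delta(\tilde y)$ isomorphically onto a disc of radius~$\sigma$, then
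\begin{equation}\label{eq:H}
u(y)=\log^+\big(\sigma\,\lambda(y)/\omega\big).
\end{equation}
The same series shows that $u$ is finite, hence constant near each point of type~1.

\begin{definition}
A \emph{Hadamard function} on~$U$ is a finite function of the form
\[
v=\limsup_{k\to\infty}\tfrac1k\log^+|H_k|,
\]
where the $H_k$ are matrices with entries in~$\Os(U)$.
\end{definition}

\begin{lemma}\label{lem:offS}
Let $E$ be a component of $X\setminus S$. Then $u$ is a Hadamard function on every relatively compact open subset of~$E$.
\end{lemma}
\begin{proof}
If $E=\{|t|<1\}$, then $\Fs$ is free on~$E$, as $K$ is spherically complete~\cite{Laz}. Formula~\eqref{eq:H} holds with $\sigma=1$, and we take $H_k=G_k/k!$. If $E$ is an annulus with coordinate~$t$, then $\Fs$ is free on each closed concentric subannulus, whose ring is principal. There $\sigma=|t(y)|$, and we take $H_k=t^kG_k/k!$.
\end{proof}

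\begin{lemma}\label{lem:onS}
Let $x\in S$ and let $b$ be a branch at~$x$. Choose $t\in\Os_{X,x}$ with $|t(x)|=1$ and $\operatorname{ord}_b\tilde t=1$, and choose any basis of~$\Fs_x$. On a small simple neighbourhood~$V$ of~$x$, the Hadamard function $v=\log^+(|t|\lambda/\omega)$ has the following properties.
\begin{enumerate}[i)]
\item The function~$t$ maps $\Delta(\tilde x)$ and almost all the~$V_c$ isomorphically onto discs of radius~$1$. We have $v=u$ at~$x$ and on these~$V_c$.
\item The component~$V_b$ is an annulus with coordinate~$t$. On its skeleton, $v=u$ if $b$ lies along~$\Gamma_S$, and $v=\max(u-\ell,0)$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $V$ so small that $V\cap S=\{x\}$, the basis is defined on~$V$, and neither $t$ nor~$\mathrm{d}t$ vanishes on~$V$. The discs among the~$V_c$ are then components of $X\setminus S$, and $|t|=1$ on them.

Since $\mathrm{d}\tilde t\neq0$, the function~$\tilde t$ is unramified at almost all~$c$. Suppose that it is unramified at~$c$ and that $V_c=\{|z|<1\}$. Write $t=\sum a_jz^j$, with $|a_j|\le1$. The function $t-a_0$ has absolute value~$1$ at~$x$ and vanishes at $z=0$, so $\log|t-a_0|$ has negative slope along~$c$. By~(G2) this slope is~$-1$. Hence $|a_1|=1$, and $t$ is an isomorphism onto a disc of radius~$1$. By~(G3), the same argument applies to~$\Delta(\tilde x)$. Now~\eqref{eq:H} gives~i).

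On~$V_b$, the function~$t$ is a unit and $\log|t|$ has slope~$-1$, so $V_b$ is an annulus with coordinate~$t$. For $y$ on its skeleton, $e^{-v(y)}$ is the radius of convergence relative to the largest open disc around~$\tilde y$ in~$(V_b)_L$. If $b$ lies along~$\Gamma_S$, that disc is~$\Delta(\tilde y)$. Otherwise $V_b$ is the end of a disc component of $X\setminus S$, and that disc has relative radius $e^{-\ell(y)}$ in~$\Delta(\tilde y)$. This gives~ii).
\end{proof}

\section{The result}

\subsection{Statement}

The field~$K$ is again arbitrary, and $X$ may have a boundary.

\begin{theorem}\label{thm:main}
The function $\Rc_S\colon X\to\R_{>0}$ has the following properties.
\begin{enumerate}[i)]
\item It is continuous.
\item There is a locally finite subgraph~$\Gamma$ of~$X$ off which it is locally constant.
\item On~$\Gamma$, the function $\log\Rc_S$ is piecewise affine, with slopes $m/i$ where $m\in\Z$ and $1\le i\le n$.
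\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{PP}, where it is proved for boundary-free curves and for overconvergent connections. Its three parts have the following origins.
\begin{enumerate}[i)]
\item Continuity was obtained by Christol and Dwork on the skeleton of an annulus~\cite{CD}, by Baldassarri and Di~Vizio on affinoid domains of the line~\cite{BDV}, and by Baldassarri on curves~\cite{Bal}.
\item Finiteness comes from \cite{Pul} for the line and \cite{PPII} for curves, and \cite{KedLG} has another proof. These papers also treat the higher radii, and \cite{KedLG} shows that $\Gamma$ can avoid points of type~4. We do not address these refinements, which are surveyed in~\cite{KedSurvey}.
\item The description of the slopes goes back to Pons~\cite{Pons}; see also \cite[theorem~11.3.2]{KedBook} and~\cite{Bal}.
\end{enumerate}

It suffices to prove the theorem over a large extension~$L$. Indeed, $\pi_L$ is surjective and topologically proper, so continuity and local constancy descend. Moreover, as one sees on discs and annuli, a segment of~$X_L$ is a finite union of segments that $\pi_L$ either contracts or maps isometrically. So the image of a suitable graph in~$X_L$ is a suitable graph in~$X$. \emph{From now on, $K$ is large.}

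\subsection{Convexity}

\begin{lemma}\label{lem:convex}
Let $v$ be a Hadamard function on a simple neighbourhood~$V$ of a point~$x$ of type~2.
\begin{enumerate}[i)]
\item The function~$v$ is convex on every ray. In particular, it has an initial slope $\partial_bv\in[-\infty,+\infty)$ along each branch~$b$.
\item If $V_b$ is a disc, then $v\le v(x)$ on~$V_b$, so $\partial_bv\le0$. If moreover $\partial_bv=0$, then $v=v(x)$ at every point of type~2 of~$V_b$.
\item Suppose that $x\notin\partial X$. Let $B$ be a finite set of branches containing all those for which $V_b$ is an annulus. Then $\sum_{b\in B}\partial_bv\ge0$. In particular, every $\partial_bv$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi=\log|f|$ with $0\ne f\in\Os(V)$. Laurent expansions show that $\varphi$ is convex on rays and that $\varphi\le\varphi(x)$ on the discs~$V_b$. If $x\notin\partial X$, the slopes of~$\varphi$ at~$x$ add up to~$0$, by~(G2). Those along discs are non-positive, so $\sum_{b\in B}\partial_b\varphi\ge0$. By convexity, for rays $[x,y_b]$ of equal length and $B\neq\emptyset$,
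\[
\varphi(x)\le\frac1{\#B}\sum_{b\in B}\varphi(y_b).
\]

Each of these three kinds of inequality bounds one value of~$\varphi$ by a convex combination of finitely many others. Such an inequality holds for constants and is preserved by positive multiples, maxima and finite upper limits. So it holds for~$v$. This proves~i) and the first part of~ii), and iii) follows by letting the~$y_b$ tend to~$x$. Finally, if $\partial_bv=0$, convexity gives $v\ge v(x)$ on every ray along~$b$.
\end{proof}

When $v=u$ on~$V_b$, the equality in~ii) holds on all of~$V_b$, because $u$ is constant near points of type~1.

\subsection{Slopes}

We recall two facts about a finite-dimensional normed space over a complete non-archimedean field. First, for each $\alpha<1$ it has an \emph{$\alpha$-orthogonal} basis~$(m_j)$, that is, one with $|\sum f_jm_j|\ge\alpha\max|f_jm_j|$ for all scalars~$f_j$ \cite[\S2.6]{BGR}. Second, for a bounded additive operator~$T$, write $\|T\|=\sup_{m\ne0}|Tm|/|m|$ and
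\[
\spn{T}=\lim_k\|T^k\|^{1/k}=\inf_k\|T^k\|^{1/k}.
\]
If $T$ is linear, with characteristic polynomial $Z^r+a_1Z^{r-1}+\dots+a_r$, then $\spn T$ is the largest absolute value of an eigenvalue, which is $\max_i|a_i|^{1/i}$.

Let $F$ be a complete valued field of characteristic~$0$ with a derivation~$d$ such that $\|d^j\|\le|j!|\rho^{-j}$ for some $\rho>0$ and all~$j$. Let $(M,D)$ be a differential module over~$F$ with a basis $e_1,\dots,e_n$ and the associated sup norm. Define $G_k$ and $\lambda=\limsup|G_k|^{1/k}$ as before. The Leibniz rule
\begin{equation}\label{eq:L}
D^k(fm)=\sum_{j=0}^k\binom kj\,d^j(f)\,D^{k-j}m
\end{equation}
gives $|G_k|\le\|D^k\|\le\max_{j\le k}|j!|\rho^{-j}|G_{k-j}|$, and hence
\begin{equation}\label{eq:sp}
\lambda\le\spn D\le\max(\lambda,\omega/\rho).
\end{equation}
Suppose that $\lambda>\omega/\rho$. Then $|j!|(\lambda\rho)^{-j}$ tends to~$0$, and we can define $C\ge1$ and choose an integer $N\ge1$ so that
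\begin{equation}\label{eq:N}
C=\max_{j\ge0}|j!|(\lambda\rho)^{-j},\qquad C^{n+1}|N|<\lambda\rho.
\end{equation}
In residue characteristic $p>0$, take for~$N$ a high power of~$p$. In residue characteristic~$0$ we have $C=1<\lambda\rho$, and $N=1$ works.

\begin{proposition}\label{prop:value}
Let $K_0$ be a complete subfield of~$K$, let $\Theta\subset\R_{>0}$ be the divisible hull of~$|K_0^*|$, and let $\rho\notin\Theta$. Let $F$ be the field of series $\sum_{j\in\Z}c_jt^j$ over~$K_0$ with $|c_j|\rho^j\to0$, with absolute value $\max|c_j|\rho^j$ and derivation $d=\mathrm{d}/\mathrm{d}t$. If $\lambda>\omega/\rho$, then $\lambda=\theta\rho^s$ for some $\theta\in\Theta$ and $s\in\Lambda$.
\end{proposition}
\begin{proof}
\emph{Step 1: weights.} There are numbers $w_k\ge\|D^k\|$ such that $w_{k+1}/w_k$ decreases to~$\lambda$ and $\|D^k\|/w_k$ does not tend to~$0$.

Indeed, $h_k=\log(\|D^k\|/\lambda^k)$ is non-negative and $o(k)$, by~\eqref{eq:sp}. The same is then true of its least concave majorant~$\hat h_k$, whose increments therefore decrease to~$0$. Put $w_k=\lambda^k\exp\hat h_k$. If $h$ is bounded, so is $\hat h-h$. If $h$ is unbounded, then $\hat h_k=h_k$ for infinitely many~$k$, namely for those that maximise $h_k-\delta k$ for some $\delta>0$.

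\smallskip
\emph{Step 2: a seminorm that $D$ multiplies by~$\lambda$.} For $m\in M$, put
\[
\nu(m)=\limsup_{k\to\infty}|D^km|/w_k.
\]
This function is finite, satisfies the ultrametric inequality, and $\nu(Dm)=\lambda\,\nu(m)$. Since $w_k\ge\lambda^jw_{k-j}$, formula~\eqref{eq:L} gives
\[
\frac{|D^k(fm)|}{w_k}\le\max_{j\le k}\ \frac{|d^jf|}{\lambda^j}\cdot\frac{|D^{k-j}m|}{w_{k-j}}.
\]
The first factor is at most $|j!|(\lambda\rho)^{-j}|f|$, which tends to~$0$ as $j\to\infty$, and the second is at most~$|m|$. Consequently
\begin{equation}\label{eq:nu}
\nu(fm)\le\max_{j\ge0}\frac{|d^jf|}{\lambda^j}\ \nu(m)\le C\,|f|\,\nu(m).
\end{equation}
If all the $\nu(e_i)$ were zero, the same estimate would give $\|D^k\|/w_k\to0$, contrary to step~1. So $\{\nu=0\}$ is a proper $F$-subspace of~$M$, stable under~$D$. Let $W$ be the quotient and let $i=\dim_FW$, so that $1\le i\le n$.

\smallskip
\emph{Step 3: the determinant.} Let $F'\subset F$ be the field of series in~$t^N$. Then $[F:F']=N$ and $|F'^*|=|K_0^*|\,\rho^{N\Z}$. Put $\varepsilon=C|N|/(\lambda\rho)<1$. For $f\in F'$ we have $|df|\le|N||f|/\rho$, hence $|d^jf|/\lambda^j\le\varepsilon|f|$ for $j\ge1$. Applying~\eqref{eq:nu} to $f$, $f^{-1}$ and~$df$, we find
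\[
\nu(fm)=|f|\,\nu(m),\qquad\nu(df\cdot m)\le\varepsilon\lambda\,\nu(fm)\qquad(f\in F').
\]
Thus $(W,\nu)$ is a normed $F'$-space of dimension~$iN$. Choose an $\alpha$-orthogonal basis~$(m_j)$ with $\varepsilon<\alpha<1$, and let $A$ be the $F'$-linear map with $Am_j=Dm_j$. For $m=\sum f_jm_j\ne0$,
\[
\nu(Dm-Am)=\nu\Big(\sum df_j\cdot m_j\Big)\le\frac\varepsilon\alpha\,\lambda\,\nu(m)<\nu(Dm).
\]
Hence $\nu(Am)=\lambda\,\nu(m)$ for all~$m$. So $A$ and~$A^{-1}$ have norms $\lambda$ and~$\lambda^{-1}$, and every eigenvalue of~$A$ has absolute value~$\lambda$. Therefore
\[
\lambda^{iN}=|\det A|\in|K_0^*|\,\rho^{N\Z}.
\]
Taking $iN$-th roots gives the result.
\end{proof}

\begin{corollary}\label{cor:slopes}
On the skeleton of an open annulus $U\subset X\setminus S$, the function~$u$ is piecewise affine with slopes in~$\Lambda$.
\end{corollary}

At this stage, the break points might still accumulate at the ends of~$U$.

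\begin{proof}
We may assume that $U$ is relatively compact in a component~$E$ of $X\setminus S$. Choose a coordinate on~$E$ and a basis of~$\Fs$ as in lemma~\ref{lem:offS}. After translating the coordinate, $U=\{\rho_1<|t|<\rho_2\}$. Let $\eta_\rho$ be the point of its skeleton with $|t|=\rho$. By~\eqref{eq:H},
\[
u(\eta_\rho)=\log\sigma(\rho)-\log R(\rho),\qquad R(\rho)=\min\big(\sigma(\rho),\ \omega/\lambda(\eta_\rho)\big),
\]
where the function $\sigma(\rho)\ge\rho$ is either constant or equal to~$\rho$.

By lemma~\ref{lem:convex}, $u(\eta_\rho)$ is convex in $\log\rho$. Since $\Lambda$ is closed and discrete, it suffices to show that every open interval $I\subset(\rho_1,\rho_2)$ contains a smaller one on which $u$ is affine with slope in~$\Lambda$.

If $R(\rho)>\rho$ for some $\rho\in I$, the corresponding disc of convergence is $\{|t|<R(\rho)\}$, and $u$ is constant near~$\eta_\rho$. So assume that $R(\rho)\le\rho$ on~$I$. Let $K_0$ be the closure of the subfield of~$K$ generated by the Laurent coefficients of~$G_1$. The group~$\Theta$ is then countable, and it contains~$\omega$. For $\rho\in I\setminus\Theta$, either $R(\rho)=\rho$, or $R(\rho)=\omega/\lambda(\eta_\rho)<\rho$ and proposition~\ref{prop:value} applies. In both cases $R(\rho)=\theta\rho^s$ with $(\theta,s)\in\Theta\times\Lambda$.

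As $I\setminus\Theta$ is uncountable, some pair $(\theta,s)$ occurs for three values of~$\rho$. A convex function whose graph has three collinear points is affine between them. Here its slope is $-s$ or $1-s$, which lies in~$\Lambda$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main} in the boundary-free case}

The theorem will follow from a local statement.

\begin{proposition}\label{prop:local}
Let $x$ be a point of type~2, with a simple neighbourhood~$V$.
\begin{enumerate}[a)]
\item Along every branch~$b$, the function~$u$ is affine on some ray $[x,y]$, with slope in~$\Lambda$.
\item For almost all~$b$, we have $u=u(x)$ on~$V_b$.
\end{enumerate}
\end{proposition}

We are free to shrink~$V$. Given a branch~$b$, we choose a Hadamard function~$v$ on~$V$ as follows. If $x\notin S$, we take $V$ relatively compact in $X\setminus S$ and $v=u$ (lemma~\ref{lem:offS}). If $x\in S$, we take the function of lemma~\ref{lem:onS}.

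\begin{lemma}\label{lem:ray}
If $\partial_bv$ is finite, then assertion a) holds for~$b$.
\end{lemma}
\begin{proof}
The interior of a ray along~$b$ is the skeleton of an annulus in $X\setminus S$, and there $v$ equals $u$ or $\max(u-\ell,0)$. By corollary~\ref{cor:slopes}, both $u$ and~$v$ have slopes in~$\Lambda$. As one approaches~$x$, the slopes of~$v$ decrease and stay at least~$\partial_bv$, so they are eventually constant. Finiteness of~$\partial_bv$ also makes $v$ continuous at~$x$ along the ray. Hence $v$ is affine on a short ray $[x,y]$.

It remains to treat the case $v=\max(u-\ell,0)$, in which $b$ points into a disc component of $X\setminus S$. If $v(x)>0$, then $u=v+\ell$ on a short ray. If $v(x)=0$, let $z\in(x,y]$ and $z'\in(x,z)$. Lemma~\ref{lem:convex}~ii), applied to~$u$ at~$z'$, gives
\[
u(z)\le u(z')\le v(z')+\ell(z').
\]
Letting $z'$ tend to~$x$, we get $u(z)=0=u(x)$.
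\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:local} for $x\notin\partial X$]
Assertion~a) follows from lemma~\ref{lem:convex}~iii) and lemma~\ref{lem:ray}.

For~b), fix one choice of~$v$. Let $B$ be a finite set of branches such that, for $c\notin B$, the component~$V_c$ is a disc on which $v=u$. For such~$c$, the slope~$\partial_cv$ is non-positive and lies in~$\Lambda$, so it is either $0$ or at most $-1/n$. By lemma~\ref{lem:convex}~iii), the second case occurs at most $n\sum_{b\in B}\partial_bv$ times. In the first case, $u=u(x)$ on~$V_c$ by lemma~\ref{lem:convex}~ii).
\end{proof}

\begin{proof}[Proof that proposition~\ref{prop:local} implies theorem~\ref{thm:main}]
Near a point of type~1, the function~$u$ is constant. Let $x$ be of type~2. By replacing finitely many~$V_b$ with thin annuli, we obtain a simple neighbourhood~$V$ with $V\cap S\subset\{x\}$, such that $u=u(x)$ on every disc~$V_b$ and $u$ is affine on every arm of the star, $x$ included.

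Let $z\ne x$ be a point of an arm. Apply lemma~\ref{lem:convex} to~$u$ at~$z$, on a small annulus around~$z$. The two slopes along the arm cancel, so by~iii) every other slope at~$z$ is non-negative. By~ii), we have $u=u(z)$ on all the discs attached at~$z$.

Thus $u|_V$ factors through the retraction onto the star. In particular, it is continuous. Let $\Gamma$ be the closed set of points at which $u$ is not locally constant. Then $\Gamma\cap V$ is the union of the arms with non-zero slope. So $\Gamma$ is a locally finite subgraph, on which $u$ is piecewise affine with slopes in~$\Lambda$.
\end{proof}

This proves the theorem when $\partial X=\emptyset$.

\subsection{Points of the boundary}

To finish the general case, which includes that of overconvergent connections, we prove proposition~\ref{prop:local} at the boundary. We use the fact that a small additive perturbation of a matrix does not change a large spectral radius.

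\begin{lemma}\label{lem:perturb}
Let $F$ be a complete non-archimedean field. Let $A$ be a linear and $T$ an additive endomorphism of~$F^n$. Suppose that $0<r\le\beta$, $\|A\|\le\beta$ and $\beta^{n-1}\|T-A\|<r^n$. Then
\[
\max(r,\spn T)=\max(r,\spn A).
\]
\end{lemma}
\begin{proof}
Put $s=\max(r,\spn A)\le\beta$ and $|m|_s=\max_{0\le k<n}s^{-k}|A^km|$. Then $|m|\le|m|_s\le(\beta/s)^{n-1}|m|$, so $\|T-A\|_s<s$. The Cayley--Hamilton theorem gives $\|A\|_s\le s$. Hence $\|T\|_s\le s$ and $\|T^k-A^k\|_s<s^k$ for all $k\ge1$. In particular $\spn T\le s$. If $\spn A=s$, then $\|A^k\|_s=s^k$, so $\|T^k\|_s=s^k$ and $\spn T=s$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:local} for $x\in\partial X$]
We have $x\in S$. Fix a branch~$b$, and take $t$ and~$v$ as in lemma~\ref{lem:onS}. By lemmas~\ref{lem:ray} and~\ref{lem:convex}~ii), it suffices to show, for one choice of basis of~$\Fs_x$, that $\partial_bv$ is finite and that $\partial_cv=0$ for almost all~$c$. If $u(x)=0$, then $v\ge0=v(x)$, so all slopes are non-negative and those along discs vanish. We may therefore assume that $u(x)>0$.

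Call a branch \emph{good} if it is $b$ or one of those in lemma~\ref{lem:onS}~i). If $y\neq x$ lies on a ray along a good branch, then $t$ identifies~$y$ with a point of radius $e^{-\ell(y)}$ of the affine line. Hence
\begin{equation}\label{eq:cauchy}
\|d^j\|\le|j!|\,e^{j\ell(y)}\quad\text{on }\Hs(y).
\end{equation}
This also holds at $y=x$, with $\ell(x)=0$. Indeed, by~(G3), any $f\in\Os_{X,x}$ has constant absolute value on the unit disc~$\Delta(\tilde x)$, and Cauchy's inequalities apply.

\smallskip
\emph{Step 1: choice of a basis.} Let $F=\Hs(x)$, $M=\Fs_x\otimes F$ and $\lambda=\lambda(x)=\omega e^{u(x)}>\omega$. Take $C$ and~$N$ as in~\eqref{eq:N}, with $\rho=1$. Choose $C'>C$ with $|N|\,C\,C'^n<\lambda$, and then $\mu>\lambda$ with $C(\mu/\lambda)^N<C'$. Starting from any sup norm on~$M$, put
\[
q(m)=\sup_{k\ge0}\frac{|D^km|}{\mu^k},\qquad|m|'=\sup_{f\in F^*}\frac{q(fm)}{|f|}.
\]
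By \eqref{eq:sp} and~\eqref{eq:L}, $q$ is finite and $q(fm)\le C|f|q(m)$. So $|\cdot|'$ is an $F$-norm with $q\le|\cdot|'\le Cq$, and it satisfies $|D^km|'\le C\mu^k|m|'$.

Choose an $\alpha$-orthogonal basis of vectors of norm~$1$ for~$|\cdot|'$. By density, we may take it in~$\Fs_x$. Then $|G_k(x)|\le\alpha^{-1}C\mu^k$. If $\alpha$ is close enough to~$1$, we have
\[
|G_k(y)|<C'\lambda^k\qquad(0\le k\le N)
\]
at $y=x$, and hence on a neighbourhood of~$x$. We define~$v$ with this basis.

\smallskip
\emph{Step 2: a finite formula.} Let $y$ be a point of a short ray along a good branch, possibly $x$ itself. On $\Hs(y)^n$, compare $T=D^N$ with $A=G_N(y)$, whose norm is at most $\beta=C'\lambda^N$. For $j\ge1$, the integer $\binom Njj!$ is divisible by $N\,(j-1)!$. So \eqref{eq:L} and~\eqref{eq:cauchy} give
\[
\|T-A\|\le\max_{1\le j\le N}|N\,(j-1)!|\,e^{j\ell(y)}\,C'\lambda^{N-j}\le e^{N\ell(y)}\,|N|\,C\,C'\lambda^{N-1}.
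\]
By the choice of~$C'$, we can fix $r<\lambda^N$ such that $\beta^{n-1}\|T-A\|<r^n$ and $(\omega e^{\ell(y)})^N\le r$ whenever $\ell(y)$ is small. Lemma~\ref{lem:perturb} and~\eqref{eq:sp} then yield
\[
\max\big(r,\lambda(y)^N\big)=\max\Big(r,\ \max_{1\le i\le n}|a_i(y)|^{1/i}\Big),
\]
where $a_1,\dots,a_n\in\Os_{X,x}$ are the coefficients of the characteristic polynomial of~$G_N$. The right-hand side is continuous in~$y$, and at~$x$ it equals $\lambda^N>r$. Hence, on a short ray along each good branch,
\[
v=\log^+\Big(\frac{|t|}{\omega}\,\max_{1\le i\le n}|a_i|^{1/(iN)}\Big).
\]
This expression involves only finitely many analytic functions. By~(G2), its slope is finite along every branch and zero along almost all of them. This proves the proposition, and theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
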